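\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\gdim}{\mathrm{gdim}\,}
\newcommand{\qn}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
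\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dihedral $2$-representations in arbitrary characteristic]{Two-color Soergel calculus and simple transitive $2$-representations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $\mathrm{ADE}$ classification of simple transitive $2$-representations of dihedral Soergel bimodules to algebraically closed fields of any characteristic, without assuming gradeability. In characteristic $p$ the middle cell breaks into several $p$-cells, and each of them carries its own $\mathrm{ADE}$ list. In characteristic $2$ half of the type $\mathrm{D}$ series disappears and $\mathrm{E}_6$ is replaced by $\mathrm{F}_4$, while in characteristic $3$ type $\mathrm{E}_7$ disappears.

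Moreover, the classification covers the infinite dihedral group, as long as some non-zero bimodule acts as zero.

The main step is a classification of all exact module categories over the higher Verlinde categories, both symmetric and mixed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Simple transitive $2$-representations, introduced by Mazorchuk--Miemietz \cite{MM}, play the role of simple modules in $2$-representation theory. One would like to list them for any given $2$-category, and Soergel bimodules are the basic test case.

Over $\mathbb{C}$ this problem is well understood. For the dihedral group of order $2n$, Kildetoft--Mackaay--Mazorchuk--Zimmermann \cite{KMMZ} and Mackaay--Tubbenhauer \cite{MT} showed that, apart from two examples of rank one, the graded simple transitive $2$-representations correspond to the two-colored $\mathrm{ADE}$ diagrams with Coxeter number $n$. The paper \cite{MMMT} relates this to the classification of module categories for quantum $\mathfrak{sl}_2$ in \cite{KO}, \cite{EO2}. Mackaay--Mazorchuk--Miemietz--Tubbenhauer--Zhang \cite{MMMTZ} removed the grading assumption and treated all finite Coxeter types, up to some cells in types $\mathrm{H}_3$ and $\mathrm{H}_4$. Recently, Mackaay--Miemietz--Vaz \cite{MMV} extended their reduction method to certain cells of infinite Coxeter groups.

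These classifications all come down to a semisimple category attached to a cell. In positive characteristic this is no longer enough, already in rank two. If $p$ divides $n$, then the relevant categories are the higher Verlinde categories of Benson--Etingof--Ostrik \cite{BEO} and Coulembier \cite{Co}, and their mixed versions due to Sutton--Tubbenhauer--Wedrich--Zhu \cite{STWZ} and D\'ecoppet \cite{De}. These are in general not semisimple, so their module categories are not described by graphs. The closest earlier results that we know of concern the semisimple situation: semisimple module categories for quantum $\mathrm{SL}_2$ are described in \cite{EO2} and \cite{Os}, and the simple algebras in $\Ver_p$ are listed in \cite{Et}. The possibility of a theory in finite characteristic is raised in the introduction of \cite{MT}.

In this paper, we solve the dihedral problem over every algebraically closed field. We first classify the exact module categories over all higher Verlinde categories (Theorem~\ref{thm:modules}). From this we deduce the classification of the simple transitive $2$-representations in infinite dihedral type which kill some non-zero bimodule (Theorem~\ref{thm:infinite}), and the classification in finite dihedral type (Theorem~\ref{thm:finite}). In characteristic zero we recover the results of \cite{MT} and the dihedral case of \cite{MMMTZ}.

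Here are some consequences. All these $2$-representations are gradable in exactly one way, and their underlying algebras are zigzag algebras with coefficients in a usually non-semisimple algebra. There are no continuous families, although these do occur for other non-semisimple tensor categories \cite{EO1}. Non-simply-laced diagrams appear: for example, $n=12$ has a pair of $2$-representations of type $\mathrm{F}_4$ in characteristic $2$. Finally, every simple algebra in the symmetric category $\Ver_{p^r}$ is Morita equivalent to the unit object or, for odd $p$, to the Clifford algebra on one odd generator.

Our method is to study a simple object $m$ of smallest Frobenius--Perron dimension in a module category. Applying the first few tilting modules to $m$ gives a chain of objects. If this chain branches, then an estimate modeled on the classification of subfactors of index less than four, cf.\ \cite{GHJ}, forces the module category to be semisimple. If it does not, then we show that the internal endomorphism algebra of $m$ comes from the next smaller Verlinde category via the Frobenius twist, with exactly one exception. This allows an induction. We make essential use of the theorem of Coulembier--Stroi\'nski--Zorman \cite{CSZ} that simple algebras are exact.

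\subsubsection*{Potential further developments}
We do not treat $2$-representations in infinite dihedral type which kill no bimodule. Like \cite{MT}, we also assume that the Cartan matrix is symmetric. This leaves out, for instance, the root realizations of type $\mathrm{B}_2$ in characteristic $2$ and of type $\mathrm{G}_2$ in characteristic $3$. It would be interesting to know whether a Frobenius induction also works for these, and for Verlinde categories of higher rank.

\subsubsection*{Structure of the paper}
\begin{enumerate}[label=(\roman*)]
\item Section~\ref{sec:results} constructs the examples and states the main results.
\item Section~\ref{sec:reps} relates $2$-representations to exact module categories.
\item Section~\ref{sec:soergel} turns these module categories into actions of the Soergel calculus.
\item All proofs are collected in Section~\ref{sec:proofs}.
\end{enumerate}

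\section{Dynkin diagrams and modular dihedral \texorpdfstring{$2$}{2}-representations}\label{sec:results}

Throughout, $\kk$ is an algebraically closed field of characteristic $p\geq 0$, and $q\in\kk^{\times}$. We put $[r]_q=q^{r-1}+q^{r-3}+\dots+q^{1-r}$, and we let $\ell\in\{2,3,\dots,\infty\}$ be the least $r>0$ with $[r]_q=0$. Thus $\ell$ is the order of $q^2$ if $q\neq\pm1$, and $\ell=p$ if $q=\pm1$ and $p>0$. An integer $N$ is \emph{admissible} if
\[
N=\ell p^{e}\quad\text{for some }e\geq 0,
\]
where we only allow $e=0$ if $p=0$. The letter $e$ will always have this meaning.

\subsection{The dihedral setting}\label{subsec:setting}

We fix a realization, that is, a finite-dimensional vector space $\mathfrak{h}^*$ with non-zero vectors $\alpha_s,\alpha_t$ and non-zero linear forms $\partial_s,\partial_t$ such that
\[
\partial_s(\alpha_s)=\partial_t(\alpha_t)=2,\qquad \partial_s(\alpha_t)=\partial_t(\alpha_s)=-[2]_q.
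\]
No faithfulness is assumed. Let $R=\mathrm{Sym}(\mathfrak{h}^*)$, with $\mathfrak{h}^*$ in degree two, and let $R_+$ be its ideal of positive degree.

Let $\D_\infty$ be the two-color Soergel calculus of the infinite dihedral group for this realization \cite{El}, \cite{EW}, closed under direct sums, shifts and summands. We keep the morphisms of all degrees. Up to shift, its indecomposable objects $B_w$ are indexed by the group elements $w$. We write $s_r$ and $t_r$ for the two alternating words of length $r$.

Our $2$-representations are actions on finitary categories such that $R_+$ acts nilpotently, see Section~\ref{subsec:basics}. This includes all graded $2$-representations in the sense of \cite{MT}, and all ungraded ones defined over a coinvariant algebra as in \cite{KMMZ}, \cite{MMMTZ}.

\begin{definition}
The \emph{level} of a $2$-representation of $\D_\infty$ is the least $N\geq1$ such that both $B_{s_N}$ and $B_{t_N}$ act as zero, and it is $\infty$ if there is no such $N$.
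\end{definition}

In level one the only simple transitive $2$-representation is the trivial one on $\Vect$.

For the finite dihedral group of order $2n\geq 4$, assume that $q$ is a root in $\kk$ of the cyclotomic polynomial $\Phi_{2n}$ and that $\mathfrak{h}^*$ is a representation of this group. Then $n$ is admissible, and the calculus $\D_n$ is obtained from $\D_\infty$ by adding $2n$-valent vertices. (See \cite{Ha} for its well-definedness when $p$ divides $n$.) As in \cite{MT}, we study the \emph{small quotient} of $\D_n$, in which these vertices, or equivalently the object $B_{w_0}$ for the longest element, are set to zero. The only $2$-representation lost in this way is the cell $2$-representation of rank one attached to $w_0$, cf.\ \cite{MM}.

\subsection{Temperley--Lieb and Verlinde categories}\label{subsec:verlinde}

Let $\TL$ be the additive Karoubi envelope of the Temperley--Lieb category with circle value $-[2]_q$, that is, the category of tilting modules for quantum $\mathrm{SL}_2$. Its indecomposable objects $T_0=\one$, $T_1=V$, $T_2,\dots$ are self-dual. An action of $\TL$ is the same as an endofunctor $V$ with a self-adjunction whose circle is $-[2]_q$. Let $U_0=1$, $U_1=x$ and $U_{r+1}=xU_r-U_{r-1}$ be the Chebyshev polynomials.

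We use the following known facts. See \cite{STWZ} for (V1) and (V2), and \cite{BEO} and \cite[Theorem 0.1 and Sections 1, 2]{De} for the others.

\begin{enumerate}[label=(V\arabic*)]
\item The non-zero proper tensor ideals of $\TL$ are the ideals $J_N$ generated by $T_{N-1}$, for admissible $N$. We have $T_r\in J_N$ if and only if $r\geq N-1$, and $[T_{N-1}]=U_{N-1}([V])$.

\item Let $\ell<\infty$. Then $V\otimes T_a\cong T_{a-1}\oplus T_{a+1}$ for $1\leq a\leq\ell-2$, and $V\otimes T_{\ell-1}\cong T_\ell$. The object $T_{2\ell-2}$ is a summand of $T_{\ell-1}\otimes T_{\ell-1}$. If $\ell\geq3$ and $1\leq a\leq\ell-1$, then $\Hom(T_2,T_a\otimes T_a)\neq0$.

\item For admissible $N$ there is a $\Z/2$-graded finite braided tensor category $\Ver_N=\Ver_N^q$, with $V$ odd. It contains $\TL/J_N$ as a full monoidal subcategory, which includes all projective objects. The functor $\TL\to\Ver_N$ is faithful on sums of the $T_r$ with $r\leq N-2$. The class $[V]$ generates the Grothendieck ring, and $\FP(V)=2\cos(\pi/N)$. For $e=0$ the category is semisimple with simple objects $T_0,\dots,T_{N-2}$. For $e\geq1$ it has $N-N/p$ simple objects.

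\item Let $e\geq1$, $N'=N/\ell=p^e$ and $\sigma=-(-q)^\ell\in\{\pm1\}$. There is a fully faithful tensor functor
\[
\Ver^{\sigma}_{N'}\to\Ver^q_N,\qquad X\mapsto X',
\]
the \emph{Frobenius twist}. The simple objects of $\Ver_N^q$ are the $T_a\otimes X'$ with $0\leq a\leq\ell-1$ and $X$ simple, without repetition. If $P$ is projective, then so is $T_{\ell-1}\otimes P'$. For $0\leq a\leq\ell-2$, the object $T_{2\ell-2-a}$ has a filtration with successive quotients
\begin{equation}\label{eq:filtration}
T_a,\qquad T_{\ell-2-a}\otimes V',\qquad T_a .
\end{equation}
Here $V'$ is the twist of the generator of $\Ver^\sigma_{N'}$. It has the parity of $\ell$, and it is zero if $N'=2$.

\item If $\ell>2$ and $N'>2$, then the image of the Frobenius twist is a Serre subcategory.
\end{enumerate}

We define an object $g\not\cong\one$ of $\Ver_N$ with $g\otimes g\cong\one$ in two cases. If $e=0$ and $\ell\geq3$, then $g=T_{\ell-2}$. If $e\geq1$ and $p$ is odd, then $g$ is the twist of the corresponding object of $\Ver^\sigma_{N'}$. In both cases $g$ has the parity of $N$.

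\subsection{Module categories associated to Dynkin diagrams}\label{subsec:examples}

The \emph{level} of a $\TL$-module is the least $N$ such that $T_{N-1}$ acts as zero. By (V1), a finite level of a non-zero module is admissible. By Proposition~\ref{prop:envelope} below, simple transitive $\TL$-modules of level $N$ are the same as indecomposable exact module categories over $\Ver_N$. Besides $\Ver_N$ itself, there are three sources of examples.

The first source is the construction of \cite{EO2} and \cite{MT}. The \emph{graph} of a semisimple $\TL$-module has the simple objects as vertices and the action of $V$ as adjacency matrix.

\begin{proposition}\label{prop:semisimple}
Let $\Gamma$ be a Dynkin diagram of type $\mathrm{D}$ or $\mathrm{E}$ whose Coxeter number $N$ is admissible, and let $j$ be the length of its longest arm. There is a semisimple $\TL$-module with graph $\Gamma$ if and only if $j\leq\ell-2$. This module $\cM(\Gamma)$ is unique up to equivalence, and it is simple transitive of level $N$.
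\end{proposition}

Here $j=N/2-2$ in type $\mathrm{D}$, and $j=2,3,4$ for $\mathrm{E}_6,\mathrm{E}_7,\mathrm{E}_8$.

The second source is the object $Q=\one\oplus g$. We say that \emph{$Q$ exists} if it has an algebra structure for which $g\otimes g\to\one$ is an isomorphism. This structure is then unique up to isomorphism, and the category $\Mod(Q)$ of right $Q$-modules in $\Ver_N$ is indecomposable and exact.

\begin{proposition}\label{prop:Q}
If $N$ is odd, then $Q$ exists if and only if $q^N=1$. If $N$ is even, $p$ is odd and $e\geq1$, then $Q$ exists.
\end{proposition}

The third source is a single example. Let $p=2$ and $\ell=3$, so that the circle value is $1$, and put $\Lambda=\kk[x]/(x^2)$. Consider the direct sum $\cM(\mathrm{F}_4)$ of the four categories in
\[
\Lambda\text{-mod}\;\rightleftarrows\;\Lambda\text{-mod}\;\rightleftarrows\;\Vect\;\rightleftarrows\;\Vect ,
\]
numbered $0,1,2,3$. Let $V$ act by identity functors along the two outer edges, and by restriction and induction along the middle edge. On the middle edge we use the biadjunction given by the Frobenius form $\tau(1)=0$, $\tau(x)=1$.

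\begin{proposition}\label{prop:F4}
This defines an indecomposable exact module category $\cM(\mathrm{F}_4)$ over $\Ver_{12}$.
\end{proposition}

\subsection{The classification}\label{subsec:main}

\begin{maintheorem}[\textbf{Module categories}]\label{thm:modules}
Let $N$ be admissible. Up to equivalence, the following is a complete and irredundant list of the indecomposable exact module categories over $\Ver_N$.
\begin{enumerate}
\item[(A)] The category $\Ver_N$ itself.
\item[(D)] For even $N\geq6$, unless $p=2$ and $4\mid N$: the category $\cM(\mathrm{D}_{N/2+1})$ if $e=0$ or $p=2$, and the category $\Mod(Q)$ otherwise.
\item[(E)] For $N=12$: the category $\cM(\mathrm{E}_6)$ if $p\neq2$, and $\cM(\mathrm{F}_4)$ if $p=2$. For $N=18$ and $p\neq3$: the category $\cM(\mathrm{E}_7)$. For $N=30$: the category $\cM(\mathrm{E}_8)$.
\item[(T)] For odd $N$ with $q^N=1$: the category $\Mod(Q)$.
\end{enumerate}
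\end{maintheorem}

Taking $q=1$, we see that the symmetric category $\Ver_{p^r}$ has two indecomposable exact module categories if $p$ is odd, and only one if $p=2$. Since simple algebras are exact \cite{CSZ}, this gives the statement about simple algebras made in the introduction.

A \emph{two-coloring} of a module category is a decomposition $\cM=\cM_s\oplus\cM_t$ such that $V$ maps each summand to the other.

\begin{maintheorem}[\textbf{Infinite dihedral type}]\label{thm:infinite}
Let $1<N<\infty$.
\begin{enumerate}[label=(\alph*)]
\item Simple transitive $2$-representations of $\D_\infty$ of level $N$ exist if and only if $N$ is admissible.
\item In that case their equivalence classes are in bijection with the equivalence classes of two-colored module categories from (A), (D) and (E). There is one class if $N$ is odd. If $N$ is even, then each entry of the list gives exactly two classes.
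\item Forgetting the grading is a bijection from the equivalence classes of graded simple transitive $2$-representations of level $N$ to the classes in (b).
\end{enumerate}
Moreover, a simple transitive $2$-representation has finite level as soon as it kills one non-zero object of $\D_\infty$.
\end{maintheorem}

The bijection in (b) is constructed in Section~\ref{sec:soergel}, and it preserves ranks.

\begin{maintheorem}[\textbf{Finite dihedral type}]\label{thm:finite}
Up to equivalence, the non-trivial simple transitive $2$-representations of the small quotient of $\D_n$ are those of Theorem~\ref{thm:infinite} for the levels $N=\ell,\ell p,\dots,n$. The same list classifies the graded ones.
\end{maintheorem}

If $p$ does not divide $n$, then $N=n$ is the only level, and we obtain the two-colored $\mathrm{ADE}$ diagrams of \cite{MT}.

\begin{example}
For the three exceptional values of $n$, Theorem~\ref{thm:finite} gives six classes if $p\nmid n$. Otherwise it gives the following.
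\[
\begin{array}{c|c|l|c}
n&p&\text{levels and types}&\text{number of classes}\\\hline
12&2&3\colon\mathrm{A};\quad 6\colon\mathrm{A},\mathrm{D};\quad 12\colon\mathrm{A},\mathrm{F}_4&9\\
12&3&4\colon\mathrm{A};\quad 12\colon\mathrm{A},\mathrm{D},\mathrm{E}_6&8\\
18&2&9\colon\mathrm{A};\quad 18\colon\mathrm{A},\mathrm{D},\mathrm{E}_7&7\\
18&3&2\colon\mathrm{A};\quad 6\colon\mathrm{A},\mathrm{D};\quad 18\colon\mathrm{A},\mathrm{D}&10\\
30&2&15\colon\mathrm{A};\quad 30\colon\mathrm{A},\mathrm{D},\mathrm{E}_8&7\\
30&3&10\colon\mathrm{A},\mathrm{D};\quad 30\colon\mathrm{A},\mathrm{D},\mathrm{E}_8&10\\
30&5&6\colon\mathrm{A},\mathrm{D};\quad 30\colon\mathrm{A},\mathrm{D},\mathrm{E}_8&10
\end{array}
\]
\end{example}

\begin{example}
The letters $\mathrm{A}$ and $\mathrm{D}$ name entries of the list, and need not describe the action of $V$. For $p=3$ and $N=6$, the category $\Mod(Q)$ has two simple objects $m_0,m_1$, with $[Vm_0]=[m_1]$ and $[Vm_1]=3[m_0]$. This is the diagram $\mathrm{G}_2$. For $p=2$ and $N=2\ell$, the action of $V$ on the simple objects of $\Ver_N$ gives a diagram of type $\mathrm{B}_\ell$, up to the choice of orientation.
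\end{example}

\section{\texorpdfstring{$2$}{2}-representations and exact module categories}\label{sec:reps}

\subsection{Simple transitive \texorpdfstring{$2$}{2}-representations}\label{subsec:basics}

A category is \emph{finitary} if it is equivalent to the category of finitely generated projective modules over a finite-dimensional $\kk$-algebra. Its \emph{abelianization} is the category of all finite-dimensional modules, and its \emph{rank} is the number of simple modules. A \emph{$2$-representation} of a $\kk$-linear $2$-category is a linear weak $2$-functor to finitary categories. For $\D_\infty$ we also require that some power of $R_+$ acts as zero. In a \emph{graded} $2$-representation the algebras and modules are $\Z$-graded, morphisms of all degrees are kept, and the action preserves degrees. The condition on $R_+$ is then automatic.

A non-zero $2$-representation is \emph{simple transitive} if it has no stable ideals of morphisms other than zero and itself. This implies transitivity, that is, every non-zero object generates all objects under the action, sums and summands.

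In the graded case it does not matter whether we consider all ideals or only homogeneous ones. Indeed, a transitive $2$-representation has a greatest proper stable ideal. This ideal is preserved by rescaling degree $d$ by $\lambda^d$, for all $\lambda\in\kk^\times$, so it is homogeneous.

The next lemma is a version of the reduction principle used in \cite{MMMTZ}, in a form which needs no finiteness of the $2$-category. In it we allow $2$-representations with values in any additive, idempotent complete categories with finite-dimensional morphism spaces.

\begin{lemma}\label{lem:induction}
Let $\Sing$ be a linear $2$-category in which all $1$-morphisms have right adjoints, and let $\Sing'$ be the full $2$-subcategory on some of its objects. Restriction is a bijection from the classes of simple transitive $2$-representations of $\Sing$ with non-zero restriction to the classes of simple transitive $2$-representations of $\Sing'$. The same holds in the graded setting.

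The inverse $\bL\mapsto\Ind\,\bL$ has the property that every object of $\Ind\,\bL$ is a summand of a sum of objects $FX$, with $F$ in $\Sing$ and $X$ in $\bL$.
\end{lemma}

\subsection{Exact module categories}\label{subsec:exact}

Let $\cC$ be a finite braided tensor category. Module categories over $\cC$ are finite abelian categories, and we write $Xm$ for the action. A module category is \emph{exact} if $Pm$ is projective for all projective $P\in\cC$ and all $m$. We recall three facts.

\begin{enumerate}[label=(M\arabic*)]
\item Every module category is equivalent to $\Mod(A)$ for an algebra $A$ in $\cC$ \cite{DSS}. If $\cM$ is indecomposable and exact and $m\neq0$, then one can take the internal endomorphism algebra $A=\iEnd(m)$, defined by $\Hom(X,A)=\Hom(Xm,m)$. Under this equivalence $m$ corresponds to $A$. In particular, $Gm$ is a projective generator of $\cM$ if $G$ is one of $\cC$. See \cite{EO1} or \cite[Chapter 7]{EGNO}.

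\item The Grothendieck group of an indecomposable exact $\cM$ is an irreducible $\Z_{\geq0}$-module \cite{EO1}. By the Perron--Frobenius theorem it carries an additive function $d$, positive on non-zero objects, with $d(Xm)=\FP(X)d(m)$. This function is unique up to a scalar.

\item Every algebra $A$ in $\cC$ has a greatest nilpotent ideal $\mathrm{Rad}(A)$. The category $\Mod(A)$ is exact if and only if $\mathrm{Rad}(A)=0$, if and only if $A$ is a product of simple algebras \cite{CSZ}.
\end{enumerate}

Applying (M3) to $A/\mathrm{Rad}(A)$ gives the following consequence.

\begin{enumerate}[label=(M\arabic*),start=4]
\item Every module category has an exact full module subcategory which is closed under subquotients and contains all simple objects.
\end{enumerate}

\begin{proposition}\label{prop:envelope}
Let $N$ be admissible. Passing to projective objects is a bijection from the classes of indecomposable exact module categories over $\Ver_N$ to the classes of simple transitive $\TL$-modules of level $N$.
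\end{proposition}

\section{The two-color Soergel calculus and its \texorpdfstring{$2$}{2}-action}\label{sec:soergel}

\subsection{Singular bimodules}

The following passage to singular Soergel bimodules goes back to \cite{El}, and it was applied to $2$-representations over $\mathbb{C}$ in \cite{MMMT}.

Let $u\in\{s,t\}$. The dots and trivalent vertices make $B_u$ a Frobenius algebra in $\D_\infty$. By the needle and polynomial forcing relations,
\begin{equation}\label{eq:needle}
\mathrm{merge}\circ(\mathrm{id}\otimes f\otimes\mathrm{id})\circ\mathrm{split}=\partial_u(f)\,\mathrm{id}_{B_u}\qquad(f\in\mathfrak{h}^*).
\end{equation}
Since $\partial_u\neq0$, the algebra $B_u$ is separable. So tensor products over $B_u$ exist in $\D_\infty$, as images of idempotents.

Let $\Sing$ be the $2$-category of bimodules with objects $\varnothing,s,t$, which stand for the algebras $\one,B_s,B_t$. Its $1$-morphisms are generated under composition, sums, shifts and summands by
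\[
\iota_u\colon u\to\varnothing,\qquad \pi_u\colon\varnothing\to u,
\]
which are $B_u$ as a right and as a left module. Its $2$-morphisms are the bimodule maps of all degrees.

We normalize shifts so that $\iota_u\pi_u=B_u$. Then $\Sing(\varnothing,\varnothing)=\D_\infty$. The $1$-morphisms $\iota_u$ and $\pi_u$ are biadjoint. The units and counits are the two dots, of degree $1$, and the split $\one_u\to\pi_u\iota_u$ and merge $\pi_u\iota_u\to\one_u$, of degree $-1$. The usual decomposition of $B_uB_u$ is given by splits and merges with polynomials in the middle region. These are bimodule maps, so
\begin{equation}\label{eq:split}
\pi_u\iota_u\cong\one_u\{-1\}\oplus\one_u\{1\}.
\end{equation}

Let $\Sing^{st}$ be the full $2$-subcategory on $s$ and $t$. By \eqref{eq:split}, its $1$-morphisms are summands of sums of shifted alternating words in $\pi_t\iota_s$ and $\pi_s\iota_t$. These two $1$-morphisms are biadjoint by cups and caps of degree zero. By \eqref{eq:needle} with $f=\alpha_s$ or $f=\alpha_t$, both circles equal $-[2]_q$. So we obtain a $2$-functor
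\[
2\TL\to\Sing^{st},
\]
where $2\TL$ is the Temperley--Lieb $2$-category whose regions are colored alternately by $s$ and $t$. A $2$-representation of $2\TL$ is the same as a two-colored $\TL$-module.

The next lemma is Elias' algebraic Satake equivalence \cite{El}. We include a proof, as we need it for all realizations and characteristics.

\begin{lemma}\label{lem:satake}
For $1$-morphisms $T,T'$ of $2\TL$, the space $\Hom_\Sing(T,T')$ lies in non-negative degrees, and its degree zero part is $\Hom_{2\TL}(T,T')$. The objects $B_{s_{r+1}}$ and $B_{t_{r+1}}$ are the objects $\iota T_r\pi$ for the two colorings of $T_r$.
\end{lemma}

\subsection{The \texorpdfstring{$2$}{2}-representations coming from module categories}

Let $\bL$ be a two-colored $\TL$-module. By Lemma~\ref{lem:satake} we can view it as a graded $2$-representation of $\Sing^{st}$, on which all $2$-morphisms of positive degree between alternating words act as zero. Then
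\[
\mathbf{Z}(\bL)=(\Ind\,\bL)(\varnothing)
\]
is a graded $2$-representation of $\D_\infty$.

It is generated by the objects $\iota_uX$ with $X\in\bL(u)$. By adjunction and \eqref{eq:split},
\[
\Hom(\iota_uX,\iota_vY)\cong
\begin{cases}
\Hom(X,Y)\oplus\Hom(X,Y),\text{ in degrees $0$ and $2$,}&\text{if }u=v,\\
\Hom(X,VY),\text{ in degree $1$,}&\text{if }u\neq v.
\end{cases}
\]
So $\mathbf{Z}(\bL)$ has the same rank as $\bL$. If $\bL$ has underlying algebra $\mathsf{A}$, on which $V$ acts by a bimodule $\mathsf{V}$, then $\mathbf{Z}(\bL)$ has underlying graded algebra $\mathsf{A}\oplus\mathsf{V}\oplus\mathsf{A}$. For semisimple $\bL$ this is a zigzag algebra, as in \cite{MT}.

\begin{proposition}\label{prop:reduction}
Let $1<N<\infty$. The assignment $\bL\mapsto\mathbf{Z}(\bL)$ is a bijection from the classes of simple transitive two-colored $\TL$-modules of level $N$ to the classes of simple transitive $2$-representations of $\D_\infty$ of level $N$. It is also a bijection to the classes of graded such $2$-representations.
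\end{proposition}

\section{Proofs}\label{sec:proofs}

\subsection{The abstract part}

\begin{proof}[Proof of Lemma~\ref{lem:induction}]
Write $F^*$ for the right adjoint of $F$. Given $\bL$, we define a category for each object $i$ of $\Sing$. Its objects are the pairs $(F,X)$ with $F\colon i'\to i$, $i'\in\Sing'$ and $X\in\bL(i')$. Its morphisms are
\[
\Hom\big((F,X),(G,Y)\big)=\Hom_{\bL}\big(X,(F^*G)Y\big),
\]
and they are composed using the counits $GG^*\to\one$. A $1$-morphism $K$ sends $(F,X)$ to $(KF,X)$, and it acts on morphisms by inserting the unit $\one\to K^*K$. A $2$-morphism $F\to F'$ gives the morphism $X\to F^*FX\to F^*F'X$. The axioms follow from the triangle identities. Let $\Ind\,\bL$ be the additive Karoubi envelope.

If $F$ lies in $\Sing'$, then $(F,X)\cong(\one,FX)$. So $\Ind\,\bL$ restricts to $\bL$. If $\bL$ is the restriction of some $\bM$, then $(F,X)\mapsto FX$ is a fully faithful morphism $\Ind\,\bL\to\bM$, by adjunction. It is an equivalence if $\bM$ is transitive and $\bL\neq0$.

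A stable ideal of $\Ind\,\bL$ contains a morphism $FX\to GY$ if and only if it contains the adjoint morphism $X\to F^*GY$. Conversely, this rule extends any stable ideal of $\bL$ to one of $\Ind\,\bL$. So the stable ideals of $\bL$ and $\Ind\,\bL$ correspond to each other, and the claim follows. All constructions respect gradings.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:envelope}]
Put $\cC=\Ver_N$, and let $G$ be a projective generator of $\cC$. It lies in $\TL/J_N$.

Let $\cM$ be indecomposable and exact. If $f\neq0$ is a morphism between projective objects, then $Gf$ is non-zero and has projective image and cokernel. So the stable ideal generated by $f$ contains the identity of a non-zero object. By (M1) it contains all identities. Hence the projective objects form a simple transitive $\TL$-module. Its level is $N$ by (M2), because the $T_r$ with $r\leq N-2$ are non-zero in $\cC$.

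Conversely, let $\cP$ be simple transitive of level $N$, with abelianization $\cM$. Objects of $\TL/J_N$ act exactly on $\cM$, because they have duals. The summands of objects $GY$ with $Y\in\cP$ form a non-zero stable subcategory, so they exhaust $\cP$. By adjunction, $G$ kills no non-zero object of $\cM$.

For $X\in\cC$ choose a projective presentation $G_1\to G_0\to X\to0$, and define $Xm$ as the cokernel of $G_1m\to G_0m$. This is right exact in both variables, so the associativity constraint extends from projective objects to all of $\cC$. If $X\in\TL/J_N$, then the presentation becomes split exact after tensoring with $G$. Since $G$ acts exactly and faithfully, the new $Xm$ agrees with the old one. In particular, $\one$ acts as the identity. So $\cM$ is a module category over $\cC$, and $\cM\simeq\Mod(A)$ by (M1).

Suppose that $I$ is a non-zero proper ideal of $A$. The morphisms of $\cP$ killed by $-\otimes_AA/I$ form a proper stable ideal. This ideal is non-zero: compose a projective cover of $I$ with the inclusions $I\subset A\subset G'\otimes A$, where $G'$ is an injective, hence projective, hull of $\one$. This contradiction shows that $A$ is simple. By (M3), $\cM$ is indecomposable and exact.

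Finally, equivalences of $\TL$-modules extend to equivalences of $\cC$-modules by right exactness. So the two constructions are mutually inverse.
\end{proof}

\subsection{The examples}

We first recall from \cite{EO2} the description of semisimple $\TL$-modules whose graph has no multiple edges. For each edge, the functor $V$ has two one-dimensional components, and the self-adjunction pairs them in both orders. The ratio of the two pairings is a scalar $\lambda_{ij}\in\kk^\times$. These scalars determine the module, and they are subject only to
\begin{equation}\label{eq:weights}
\lambda_{ij}\lambda_{ji}=1,\qquad \lambda_{ii}=1\text{ for a loop},\qquad \textstyle\sum_j\lambda_{ij}=[2]_\xi,\quad\text{where }\xi=-q.
\end{equation}
For a tree this is equivalent to the weighting condition of \cite{MT}. Along an arm with vertices $1,2,\dots$, numbered from the leaf, \eqref{eq:weights} forces $\lambda_{i,i+1}=[i+1]_\xi/[i]_\xi$.

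\begin{proof}[Proof of Proposition~\ref{prop:semisimple}]
Let $a_1,a_2,a_3$ be the lengths of the arms. By the above there is at most one solution of \eqref{eq:weights}. The equations on the arms have a solution in $\kk^\times$ if and only if $[2]_\xi,\dots,[j+1]_\xi$ are non-zero, that is, if and only if $j\leq\ell-2$. Assume this. The equation at the branch vertex is $\sum_i[a_i]_\xi/[a_i+1]_\xi=[2]_\xi$. After clearing denominators it says that $[2]_\xi$ is a root of the characteristic polynomial $\chi$ of $\Gamma$.

Since $2\cos(\pi/N)$ is a root of $\chi$, the polynomial $\Phi_{2N}(z)$ divides $\chi(z+z^{-1})$ in $\Z[z^{\pm1}]$. So it suffices to see that $\Phi_{2N}(\xi)=0$. Note that $N$ is even and $\ell\geq 3$. If $p\neq2$, then $\ell$ is even and $\xi$ has order $2\ell$. If $p=2$, then $\xi$ has order $\ell$. In both cases the order of $\xi$ is the part of $2N$ prime to $p$, as required.

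The resulting module is simple transitive because $\Gamma$ is connected. All eigenvalues of $\Gamma$ are roots of $U_{N-1}$, while $2\cos(\pi/N)$ is not a root of $U_{r-1}$ for $1\leq r<N$. By (V1), the level is $N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F4}]
The two circles of the middle edge are $\tau(1)=0$ and $1\cdot x+x\cdot1=0$. The circles of the outer edges are $1$. So the total circle is $1$ at every vertex, and we have a $\TL$-module.

Its projective objects form a transitive module. A non-zero stable ideal contains an identity, or else the endomorphism $x$ of $\Lambda$ at vertex $0$ or $1$. In the latter case we move $x$ to vertex $1$ and restrict to $\Vect$. This gives a non-zero linear map, so the ideal again contains an identity. Hence the module is simple transitive.

The action of $V$ on the Grothendieck group has characteristic polynomial $z^4-4z^2+1$, with roots $2\cos(k\pi/12)$ for $k=1,5,7,11$. As in the previous proof, the level is $12$. Now apply Proposition~\ref{prop:envelope}.
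\end{proof}

\subsection{A simple object of smallest dimension}

In this subsection $N$ is admissible, $\cC=\Ver_N$, and $\cM$ is an indecomposable exact module category over $\cC$. We call a simple object \emph{minimal} if it minimizes the function $d$ from (M2). We fix a minimal object $m$, normalize $d(m)=1$, and put $A=\iEnd(m)$.

\begin{proposition}\label{prop:trichotomy}
One of the following holds.
\begin{enumerate}[label=(\alph*)]
\item We have $A\cong\one$ or $A\cong Q$. The second case occurs only if $N$ is odd, or if $e\geq1$ and $p$ is odd.
\item The category $\cM$ is semisimple, and its graph is of type $\mathrm{D}$ or $\mathrm{E}$ with Coxeter number $N$.
\item We have $N=12$, $p=2$ and $\cM\simeq\cM(\mathrm{F}_4)$.
\end{enumerate}
\end{proposition}

We will use the following consequence of (a):
\begin{equation}\label{eq:free}
\text{the objects $Xm$, for $X$ simple, are simple and exhaust the simple objects of $\cM$.}
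\end{equation}
This is clear for $A\cong\one$. For $A\cong Q$ we have $X\otimes g\not\cong X$ for all simple $X$. This holds by parity if $N$ is odd, and by (V4) and parity in $\Ver^\sigma_{N'}$ otherwise. So the free module $X\oplus(X\otimes g)$ is simple, and every simple module is of this form. In particular, $\Mod(Q)$ has half the rank of $\cC$.

Put
\[
\theta=\pi/N,\qquad \delta=2\cos\theta<2,\qquad \qn{r}=\sin(r\theta)/\sin\theta,\qquad m_a=T_am .
\]
Then $d(m_a)=\qn{a+1}$ for $a\leq\ell-1$. Two observations will be used repeatedly.
\begin{enumerate}[label=(O\arabic*)]
\item An object with $d<1$ is zero, and an object with $d<2$ is simple or zero.
\item Let $y$ and $z$ be simple. Then $z$ is a subobject of $Vy$ if and only if $y$ is a quotient of $Vz$. So every simple subobject or quotient $z$ of $Vy$ satisfies $d(z)\geq d(y)/\delta$.
\end{enumerate}

\subsubsection{The branching case}

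\begin{lemma}\label{lem:branch}
If some $m_a$ with $a\leq\ell-1$ has length greater than one, then (b) holds.
\end{lemma}

\begin{proof}
Let $j+1$ be the least such index. By (O1) we have $1\leq j\leq\ell-2$. So $\ell\geq3$, the objects $m_0,\dots,m_j$ are simple, and
\[
Vm_j\cong m_{j-1}\oplus m_{j+1}.
\]

Let $y$ and $z$ be the first and last factors of a composition series of $m_{j+1}$, named so that $d(y)\leq d(z)$. By (O2), $d(y)+d(z)>\qn{j+1}$. Since
\begin{equation}\label{eq:step}
\qn{j+2}-\qn{j+1}=\frac{\cos((2j+3)\theta/2)}{\cos(\theta/2)}<1,
\end{equation}
there are no further composition factors, by (O1). Now $m_j$ is a subobject or a quotient of $Vy$, and
\[
d(Vy)-d(m_j)\leq\tfrac{1}{2}\delta\qn{j+2}-\qn{j+1}=\cos((j+2)\theta)<1 .
\]
So $Vy\cong m_j$.

The circle value is non-zero because $\ell\geq3$. Hence $y$ is a direct summand of $VVy\cong m_{j-1}\oplus m_{j+1}$. The spaces $\Hom(y,Vm_j)$ and $\Hom(Vm_j,y)$ are one-dimensional by adjunction, and $y$ is a subobject or a quotient of $m_{j+1}$. So $y\not\cong m_{j-1}$, and the Krull--Schmidt theorem gives $m_{j+1}\cong y\oplus z$.

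Put $z_{-1}=m_j$ and $z_0=z$. By \eqref{eq:step} and $d(y)\geq1$ we have $d(z_0)<d(z_{-1})$. Suppose that $z_i$ is a simple summand of $Vz_{i-1}$ with $d(z_i)<d(z_{i-1})$. By (O2), $z_{i-1}$ is both a subobject and a quotient of $Vz_i$. Put $z_{i+1}=Vz_i/z_{i-1}$. Then
\[
d(z_{i+1})=\delta d(z_i)-d(z_{i-1})<d(z_i).
\]
Moreover, $d(z_1)=\delta\qn{j+2}-2\qn{j+1}=2\cos((j+2)\theta)<2$. So $z_{i+1}$ is zero or simple, and it is not isomorphic to $z_{i-1}$. It follows that $Vz_i\cong z_{i-1}\oplus z_{i+1}$. As the dimensions decrease, this process stops.

We have shown that $V$ preserves the direct sums of the simple objects $m_0,\dots,m_j$, $y$, $z_0,z_1,\dots$. A projective generator $G$ of $\cC$ is a summand of a sum of tensor powers of $V$. So the projective generator $Gm$ of $\cM$ is semisimple, and therefore $\cM$ is semisimple.

Its graph is connected and undirected, with spectral radius $\delta<2$. Such a graph is of type $\mathrm{A}$, $\mathrm{D}$ or $\mathrm{E}$, or it is a \emph{tadpole}, that is, a path with a loop at one end, see \cite{GHJ}, \cite{EO2}. Since $Vm_j$ has length three, the type is $\mathrm{D}$ or $\mathrm{E}$. The spectral radius determines the Coxeter number.
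\end{proof}

From now on we assume that all $m_a$ with $a\leq\ell-1$ are simple or zero.

\begin{lemma}\label{lem:base}
If $e=0$, then (a) holds.
\end{lemma}

\begin{proof}
Here $\cC$ is semisimple. The space $\Hom(T_a,A)=\Hom(m_a,m)$ has dimension at most one. It vanishes unless $\qn{a+1}=1$, that is, unless $a\in\{0,N-2\}$. So $A$ is $\one$ or $\one\oplus g$ as an object. In the second case $g$ is not a nilpotent ideal, by (M3), so $A\cong Q$. If moreover $N$ were even, then $T_a\otimes g\cong T_a$ for $a=N/2-1$. Then $\End(m_a)=\Hom(T_a\otimes T_a,A)$ would be two-dimensional, a contradiction.
\end{proof}

\subsubsection{Descent along the Frobenius twist}

We prove Proposition~\ref{prop:trichotomy} by induction on $e$, for all $q$ at once. Lemmas~\ref{lem:branch} and~\ref{lem:base} settle $e=0$. So let $e\geq1$. Then $m_0,\dots,m_{\ell-1}$ are simple. Put
\[
\cE=\Ver^\sigma_{N'},\qquad \delta'=\FP(V')=2\cos(\ell\theta),\qquad m'=V'm .
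\]
By (O1), $m'$ is simple, unless $N'=2$, in which case it is zero.

The induction hypothesis applies to $\cE$, for which $p$ plays the role of $\ell$. Case (b) cannot occur for $\cE$, since by Proposition~\ref{prop:semisimple} it would need $N'$ even and $p\geq3$. Case (c) cannot occur, since $N'$ is a prime power. So (a) and \eqref{eq:free} hold for every indecomposable exact module category over $\cE$ and every minimal object in it.

The restriction of $\cM$ to $\cE$ need not be exact. But by (M4) it has an exact module subcategory which is closed under subquotients and contains all simple objects. We call the indecomposable summands of this subcategory the \emph{orbits}. Let $\cM'$ be the orbit containing $m$, and let $B=\iEnd_{\cE}(m)$. Since $m$ is minimal in $\cM'$, we have:
\begin{equation}\label{eq:orbit}
\begin{gathered}
\text{$B$ is $\one$ or $Q$, the simple objects of $\cM'$ are the $X'm$ with $X$ simple in $\cE$,}\\
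\text{and their dimensions lie in $\QQ(\delta')$.}
\end{gathered}
\end{equation}
By definition, $B'$ is the greatest subobject of $A$ in the image of $\cE$. So (a) follows once we know that $A=B'$.

\begin{lemma}\label{lem:large}
Let $\ell\geq3$. Then either $A=B'$, or $N=12$, $p=2$ and $Vm'\cong m_2$.
\end{lemma}

\begin{proof}
\emph{Step 1: $m_a\notin\cM'$ for $1\leq a\leq\ell-1$.} If $N'=2$, then $m$ is the only simple object of $\cM'$, and $d(m_a)>1$. So let $N'>2$, and suppose that $m_a\cong X'm$. Using the braiding, $T_am_a\cong X'm_a$ lies in $\cM'$. By (V2), the simple object $T_2$ embeds into $T_a\otimes T_a$. So $m_2\in\cM'$, and \eqref{eq:orbit} gives
\[
\cos(2\pi/N)\in\QQ(\cos(\pi/N')).
\]
This is false. For odd $p$, the left side has degree $\varphi(N)/2$, while the field has degree $\varphi(N')/2$, and $\varphi(N)\geq\varphi(\ell)\varphi(N')\geq2\varphi(N')$. For $p=2$, the number $\ell$ is odd. Choose $k\equiv1\pmod{2N'}$ with $k\equiv-1\pmod\ell$. The Galois automorphism raising $2N$th roots of unity to the $k$th power fixes $\cos(\pi/N')$. It moves $\cos(2\pi/N)$, since $k\not\equiv\pm1\pmod N$.

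\emph{Step 2: the exceptional case.} Suppose that a simple object $z\in\cM'$ embeds into $T_{2\ell-2-a}m$ for some $1\leq a\leq\ell-1$. By Step 1, $z\not\cong m_a$. So $a\leq\ell-2$, and by \eqref{eq:filtration} we have, with $i=\ell-2-a$,
\[
0\neq\Hom(z,T_iV'm)\cong\Hom(V'z,m_i).
\]
Thus $m_i\in\cM'$, which forces $i=0$ and $z\cong m'$. In particular, $N'>2$. Now $m'$ embeds into $T_\ell m\cong Vm_{\ell-1}$, so $Vm'$ surjects onto $m_{\ell-1}$. Since $3\leq\ell<N/2$, the kernel has dimension
\[
\delta\delta'-\qn{\ell}\leq\delta\delta'-\qn{3}=\delta\delta'-\delta^2+1<1 .
\]
So $Vm'\cong m_{\ell-1}$ and $\delta\delta'=\qn{\ell}$. This equation reads
\[
\tan(\ell\theta)=2\sin(2\theta).
\]
It has no solution for $\ell\geq4$, because then $\tan(\ell\theta)>4\theta>2\sin(2\theta)$. For $\ell=3$, the function $\tan(3\theta)/\theta$ increases on $(0,\pi/6)$, while $\sin(2\theta)/\theta$ decreases. So $\theta=\pi/12$ is the only solution. Hence $N=12$, $\ell=3$ and $p=2$.

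\emph{Step 3: the general case.} Now assume that no $z$ as in Step 2 exists. Let $X\in\cE$ be simple with projective cover $P$, and let $1\leq a\leq\ell-1$. Since $P'm\in\cM'$, and $\cM'$ is closed under subquotients, we get
\[
\Hom(T_{2\ell-2-a}\otimes P',A)\cong\Hom(P'm,T_{2\ell-2-a}m)=0 .
\]
The object $T_{2\ell-2-a}\otimes P'$ is a summand of a tensor multiple of $T_{\ell-1}\otimes P'$, so it is projective. It surjects onto $T_a\otimes X'$. Hence all composition factors of $A$ come from $\cE$.

If $N'>2$, then $A=B'$ by (V5). If $N'=2$, then all composition factors of $A$ are $\one$. The object $T_{2\ell-2}$ is then projective, surjects onto $\one$, and is a summand of $T_{\ell-1}\otimes T_{\ell-1}$. So $A$ has length at most $\dim\End(m_{\ell-1})=1$.
\end{proof}

For $\ell=2$ the image of $\cE$ is not a Serre subcategory, and we need a different argument.

\begin{lemma}\label{lem:two}
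Let $\ell=2$. Then $A=B'$.
\end{lemma}

\begin{proof}
Here $N=2N'$, and \eqref{eq:filtration} gives
\begin{equation}\label{eq:VV}
[Vm_1]=2[m]+[m'] .
\end{equation}
The degree of $\delta$ over $\QQ$ is twice that of $\delta'$. So $\delta\notin\QQ(\delta')$, and $m_1$ lies in an orbit $\cM''\neq\cM'$. Since $V$ commutes with the action of $\cE$, it maps $\cM'$ into $\cM''$. By \eqref{eq:VV}, it maps the simple objects of $\cM''$ to objects with composition factors in $\cM'$.

We claim that $m_1$ is minimal in $\cM''$. Otherwise, let $y$ be minimal in $\cM''$, so that $d(y)<\delta$. Let $z$ be a simple subobject or quotient of $Vy$. Then $y$ is a composition factor of $Vz$, and $d(Vz)\geq\delta>d(y)$. So $Vz$ has at least two composition factors, all in $\cM''$. Hence
\[
d(z)\geq 2d(y)/\delta>d(Vy)/2 .
\]
This cannot hold for both the first and the last factor of a composition series of length at least two. So $Vy$ is simple.

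By \eqref{eq:free} for the two orbits, there are simple $X,Y\in\cE$ with $m_1\cong X'y$ and $Vy\cong Y'm$. Then $VVm\cong X'Y'm$, which gives
\[
\delta^2=\FP(X)\FP(Y),\qquad 0\neq\Hom(m,VVm)\cong\Hom((X^*)'m,Y'm).
\]
Both $(X^*)'m$ and $Y'm$ are simple, so they have the same dimension. Thus $\delta=\FP(X)\in\QQ(\delta')$. This contradiction proves the claim.

By induction, $B_1=\iEnd_{\cE}(m_1)$ is $\one$ or $Q$. If it is $Q$, then $gm_1\cong m_1$, so the class \eqref{eq:VV} is invariant under $g$. As $m$ is the only simple object with multiplicity at least two in this class, we get $gm\cong m$, and $B$ is $Q$ as well. In all cases, $[B_1:X]\leq[B:X]$ for every simple $X\in\cE$.

Let $P$ be the projective cover of $X$. The objects $V\otimes P'$ and $V\otimes V\otimes P'$ are projective, and they surject onto $V\otimes X'$ and $X'$, respectively. Therefore
\begin{align*}
[A:V\otimes X']&\leq\dim\Hom(P'm,m_1)=0,\\
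[A:X']&\leq\dim\Hom(P'm_1,m_1)=[B_1:X]\leq[B:X].
\end{align*}
Since $B'\subset A$, we conclude that $A=B'$.
\end{proof}

\subsubsection{The exceptional case}

The following lemma completes the proof of Proposition~\ref{prop:trichotomy}.

\begin{lemma}
If $N=12$, $p=2$ and $Vm'\cong m_2$, then $\cM\simeq\cM(\mathrm{F}_4)$.
\end{lemma}

\begin{proof}
We have $\ell=3$. The simple objects $m_0,m_1,m_2,m'$ have distinct dimensions, and
\[
Vm_0\cong m_1,\qquad Vm_1\cong m_0\oplus m_2,\qquad [Vm_2]=2[m_1]+[m'],\qquad Vm'\cong m_2 .
\]
By (M2) there are no other simple objects.

Next we find the projective covers. We have $Vm_2\cong VVm'\cong m'\oplus T_2m'$, so $T_2m'$ has class $2[m_1]$. It is projective by (V4) and exactness, because the generator of $\Ver_4$ is projective. It is indecomposable, because $\Hom(m_1,Vm_2)\cong\Hom(Vm_1,m_2)$ is one-dimensional. So $T_2m'=P(m_1)$. By adjunction,
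\[
VP(m_1)\cong P(m_0)\oplus P(m_2)^{\oplus2},
\]
and this object has class $2[m_0]+2[m_2]$. Hence $m_2$ is projective, and $P(m_0)$ has class $2[m_0]$. Finally, $m'$ is projective, being a summand of $Vm_2$.

So $\cM$ is the sum of two copies of $\Lambda$-mod and two copies of $\Vect$, with simple objects $m_0,m_1,m_2,m'$ at the vertices $0,1,2,3$. The component of $V$ from $0$ to $1$ is exact and sends $P(m_0)$ to $P(m_1)$. It is therefore given by a bimodule which is free of rank one on both sides, so it is an equivalence. We use it to identify the two copies of $\Lambda$. The component from $3$ to $2$ is the identity, and the component from $2$ to $1$ is induction. The opposite components are their right adjoints, and all other components vanish.

It remains to determine the second adjunction on each edge. On an outer edge it is given by a unit $c$ of $\Lambda$ or of $\kk$, and the two circles are $c$ and $c^{-1}$. The circle relations at the vertices $0$ and $3$ force $c=1$. On the middle edge it is given by a Frobenius form $\tau$ on $\Lambda$. The circle relation at vertex $2$ reads $1+\tau(1)=1$. So $\tau(1)=0$ and $\tau(x)\neq0$. Rescaling $x$ in both copies of $\Lambda$ gives $\tau(x)=1$.
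\end{proof}

\subsection{Classification of module categories}

\begin{proof}[Proof of Proposition~\ref{prop:Q}]
First let $e=0$ and $N=2r+1$. If $Q$ exists, then $\Mod(Q)$ is semisimple, and its graph is the tadpole with $r$ vertices. Conversely, a semisimple $\TL$-module with this graph is simple transitive of level $N$, by its eigenvalues. By Proposition~\ref{prop:trichotomy} and its rank, it must be $\Mod(Q)$. For the tadpole, \eqref{eq:weights} is solvable if and only if
\[
0=[r+1]_\xi-[r]_\xi=\xi^{-r}(1+q+\dots+q^{N-1}).
\]
This is equivalent to $q^N=1$. (If $q=1$, then $N=p$ and both conditions hold.)

Now let $e\geq1$ and $p$ be odd. Then $Q$ exists in $\Ver_N$ if and only if it exists in $\Ver^\sigma_{N'}$. Since $N'$ is odd, induction shows that this happens if and only if $\sigma=1$. If $\ell$ is even, then $q^\ell=-1$ and $\sigma=1$. If $\ell$ is odd, then $\sigma=q^\ell=q^N$.
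\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modules}]
We go through the cases of Proposition~\ref{prop:trichotomy}. By (M1) and Proposition~\ref{prop:Q}, case (a) gives exactly (A), (T), and the categories $\Mod(Q)$ in (D). Case (c) gives $\cM(\mathrm{F}_4)$, which exists by Proposition~\ref{prop:F4}.

Case (b) is governed by Proposition~\ref{prop:semisimple}. In type $\mathrm{D}$ the condition there is $\ell\geq N/2\geq3$. This means that $e=0$, or that $p=2$ and $N=2\ell$ with $\ell$ odd. In types $\mathrm{E}_6,\mathrm{E}_7,\mathrm{E}_8$ the condition is $\ell\geq4,5,6$, respectively. It holds if $e=0$. For $e\geq1$ the triples $(N,p,\ell)$ are
\[
(12,2,3),\ (12,3,4),\ (18,2,9),\ (18,3,2),\ (30,2,15),\ (30,3,10),\ (30,5,6),
\]
and the condition fails exactly for the first and the fourth.

So the list is complete and all its entries exist. For fixed $N$ and $p$ they have different ranks. Indeed, (A) has rank $N-1$ if $e=0$ and $N-N/p$ otherwise, and $\Mod(Q)$ has half of that rank. The remaining entries have the ranks of their diagrams, and one checks directly that no two of these numbers agree.
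\end{proof}

\subsection{Classification of dihedral \texorpdfstring{$2$}{2}-representations}

We will use the following observation twice.

\begin{lemma}\label{lem:colors}
If a linear $2$-functor from $2\TL$ kills one coloring of a non-zero morphism $f$ of $\TL$, then it kills both colorings of $T_{N-1}$, for $N=1$ or for some admissible $N$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a morphism between tensor powers of $V$. The morphisms killed in both colorings form a tensor ideal of $\TL$. It contains $f\otimes f$ if $f$ is odd, and $f\otimes\mathrm{id}_V\otimes f$ if $f$ is even, because the two copies of $f$ get different colorings. These morphisms are non-zero, as one sees in the diagram basis. Now use (V1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:satake}]
By adjunction we may assume that $T'=\one_u$ and that $T$ is an alternating word of length $2r$. We write $\gdim$ for graded dimensions, in the variable $v$. Adjunction and \eqref{eq:split} give
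\[
\gdim\Hom_{\D_\infty}(\iota_uT\pi_u,\one)=(v+v^3)\,\gdim\Hom_\Sing(T,\one_u).
\]
The object $\iota_uT\pi_u$ is the Bott--Samelson object of an alternating word of length $2r+1$. We use the double leaves theorem \cite[Section 6]{EW}. It shows that morphism spaces in $\D_\infty$ are finitely generated free graded $R$-modules, and that the Grothendieck ring is the Hecke algebra. It also shows that the graded rank of the space on the left is the coefficient of the identity in the corresponding product of Kazhdan--Lusztig generators.

This product is a sum of Kazhdan--Lusztig basis elements for words $w$ of odd length, and the word $w=u$ occurs with multiplicity the Catalan number $C_r$. The basis element for $w$ contributes $v^{\mathrm{length}(w)}$. So the graded rank is $C_rv$ plus higher terms. Hence $\Hom_\Sing(T,\one_u)$ lies in non-negative degrees, and its degree zero part has dimension $C_r=\dim\Hom_{2\TL}(T,\one_u)$.

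It remains to see that $2\TL\to\Sing^{st}$ is faithful. Otherwise, by Lemma~\ref{lem:colors}, it kills some $T_{N-1}$ with class $U_{N-1}([V])$. This would give a linear relation among the classes of the Bott--Samelson objects of reduced words, which is impossible in the Hecke algebra.

Finally, $\gdim\End(\iota T_r\pi)=(1+v^2)^2\,\gdim\End_\Sing(T_r)$. So $\iota T_r\pi$ has the same ring of degree zero endomorphisms as $T_r$, and it is indecomposable. It is a summand of a Bott--Samelson object of length $r+1$, and all other summands occur in shorter ones. This identifies it with $B_{s_{r+1}}$ or $B_{t_{r+1}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
We apply Lemma~\ref{lem:induction} to the $2$-subcategories $\D_\infty$ and $\Sing^{st}$ of $\Sing$. By \eqref{eq:split}, every non-zero $2$-representation of $\Sing$ is non-zero at $\varnothing$. It is non-zero at $s$ or $t$ if and only if $B_s$ or $B_t$ acts non-trivially. For the moment we ignore the condition on $R_+$. We obtain a bijection between the simple transitive $2$-representations $\bM$ of $\D_\infty$ of level greater than one and the simple transitive $2$-representations $\bL$ of $\Sing^{st}$.

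Every object of $\bL(u)$ is a summand of some $\pi_uY$, and every object of $\bM$ is a summand of some $\iota_sX_s\oplus\iota_tX_t$. So $\bM$ is finitary if and only if $\bL$ is. Since $T_r$ is a summand of $\pi\iota T_r\pi\iota$, Lemma~\ref{lem:satake} shows that $\bM$ and $\bL$ have the same level. The stability of an ideal depends only on the action of $1$-morphisms. So $\bL$ is simple transitive over $\Sing^{st}$ if and only if it is simple transitive as a two-colored $\TL$-module.

In particular, $\mathbf{Z}(\bL)$ is simple transitive of level $N$ whenever the two-colored $\TL$-module $\bL$ is, and it determines $\bL$. Two things remain to be shown. In both steps, $\bL$ has level $N$ and $m$ is a simple object of its abelianization. By Proposition~\ref{prop:envelope} and (M1), every indecomposable object of $\bL$ is a summand of $Gm$, where $G$ is a projective generator of $\Ver_N$.

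\emph{Positive degrees act as zero.} Assume that $R_+$ acts nilpotently on $\bM$. Suppose that a $2$-morphism of degree $k>0$ between alternating words acts non-trivially on $\bL$. Then it is non-zero on $Gm$. By adjunction we obtain $\psi\colon U\to\one_u$ of degree $k$, with $U$ in $2\TL$, such that $\psi_m\colon Um\to m$ is non-zero. Since $m$ is simple, $\psi_m$ is surjective. Since $U$ acts exactly, $(\psi^{\otimes r})_m\colon U^{\otimes r}m\to m$ is surjective for all $r$.

Decompose $U^{\otimes r}$ into objects $T_i$. Those with $i\geq N-1$ act as zero. So for every $r$ there is a $2$-morphism $\psi_r\colon T_i\to\one_u$ of degree $rk$, with $i\leq N-2$, which acts non-trivially on $\bL$. Then $\iota_u\psi_r\pi_u$ acts non-trivially on $\bM$, because $\iota_u$ acts faithfully. But these morphisms lie in finitely many finitely generated graded $R$-modules, on whose elements of large degree the action vanishes. This is a contradiction. Hence $\bM\simeq\mathbf{Z}(\bL)$, which proves the first bijection.

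\emph{Gradings are unique.} Now let $\bM$, and hence $\bL$, be graded. By the previous step, $\bL$ is a graded two-colored $\TL$-module, with $\TL$ in degree zero. Choose $m$ graded. Suppose that $f\colon Um\to m$ is non-zero and homogeneous of degree $k\neq0$, for some $U\in\TL$. As before, iterating $f$ gives surjections $U^{\otimes r}m\to m$ of degree $rk$. This is impossible, because $\bigoplus_{i\leq N-2}\Hom(T_im,m)$ is finite-dimensional.

By adjunction, all spaces $\Hom(Um,U'm)$ therefore lie in degree zero. So the unshifted summands of the objects $G^{\oplus r}m$ form a $\TL$-stable subcategory with morphisms only in degree zero, and it contains every indecomposable object of $\bL$ up to shift. Hence $\bL$ is obtained from its underlying ungraded module by adding formal shifts. The second bijection follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Part (a) follows from Proposition~\ref{prop:reduction}, (V1) and Proposition~\ref{prop:envelope}, once we have constructed two-colorings below. Part (c) is contained in Proposition~\ref{prop:reduction}. The last statement follows from Lemmas~\ref{lem:satake} and~\ref{lem:colors}, because a $2$-representation which kills $\iota T_r\pi$ also kills the corresponding coloring of $T_r$.

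For (b) we have to count the two-colorings of the module categories in Theorem~\ref{thm:modules}. If $N=2$, then $\Ver_N=\Vect$ and $V=0$, and there are two inequivalent colorings. So let $N>2$. By (M2) and (V3), $V$ acts irreducibly on the Grothendieck group. So a module category has either no two-coloring or exactly two opposite ones.

In case (T) there is none, because the odd object $g$ fixes $m$. In all other cases there are two. They come from the $\Z/2$-grading of $\Ver_N$ for (A) and for $\Mod(Q)$ with $N$ even, and from the bipartition of a tree otherwise.

If $N$ is odd, then only (A) remains. Tensoring on the right with the odd object $g$ is an autoequivalence which exchanges its two colorings.

If $N$ is even, then the two colorings are inequivalent. Indeed, $V\otimes V$ acts irreducibly on each color, with Perron--Frobenius eigenvalue $\delta^2$. So the ratio of the dimensions of two simple objects lies in $\QQ(\delta^2)$ if they have the same color. It lies in $\delta\,\QQ(\delta^2)$ if they do not, because $d(Vm)=\delta d(m)$. For even $N>2$ we have $\delta\notin\QQ(\delta^2)$. So simple objects of different colors have different dimensions, while every autoequivalence of the module category preserves $d$.
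\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Setting the $2n$-valent vertices to zero in the presentation of $\D_n$ leaves the relations of $\D_\infty$, together with the vanishing of the two Jones--Wenzl projectors on words of length $n$, see \cite[Section 6]{El} or \cite[Section 4.1]{MT}. Since $n$ is admissible, the images of these projectors are the two objects $\iota T_{n-1}\pi$, that is, $B_{s_n}$ and $B_{t_n}$. So the $2$-representations of the small quotient are the $2$-representations of $\D_\infty$ of level at most $n$. Now apply Theorem~\ref{thm:infinite}.
\end{proof}

\end{document}
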